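\documentclass{amsart}
\usepackage{amscd,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mS}{{\mathbb S}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\L}{{\mathbb L}}
\renewcommand{\phi}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title[Effective covers via free presentations]{Effective covers of Landweber exact theories via free presentations}
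\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of characteristic zero, Levine proved that the geometric part of the effective cover $f_0\sE$ of a Landweber exact $T$-spectrum $\sE$ is obtained from algebraic cobordism by extension of scalars. We give a short proof, for weak ring spectra and all quasi-projective schemes. A free presentation of the coefficient ring of $\sE$ yields a sequence of spectra which is exact on all finite spectra, and $f_0$ preserves such sequences. This reduces the problem to the effective covers of free $\MGL$-modules, where it is settled by right exactness of the tensor product. We need neither the slices of $\sE$ nor any computation at function fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Fix a field $k$ of characteristic zero. An oriented ring spectrum $\sE$ in the motivic stable homotopy category $\SH(k)$ has a \emph{geometric part} $X\mapsto\sE^{2*,*}(X)$, which receives a canonical map from the algebraic cobordism $\Omega^*$ of Levine and Morel \cite{LM}. For $\sE=\MGL$ this map is an isomorphism, by a theorem of Levine \cite{LComp} resting on the work of Hopkins, Morel and Hoyois \cite{Hoyois}. If $\sE$ is Landweber exact \cite{NSO} with coefficient ring $R^*$, it follows that $\sE^{2*,*}\cong R^*\otimes_\L\Omega^*$, where $\L$ is the Lazard ring.

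Landweber exactness is usually lost on passing to the effective cover $f_0\sE$. Nevertheless, Levine showed in \cite[theorem 3.9(2) and corollary 6.3]{LExact} that the coefficient ring of $f_0\sE$ is the truncation $R^{\le0}$ and that
\[
R^{\le0}\otimes_\L\Omega_*(X)\longrightarrow(f_0\sE)'_{2*,*}(X)
\]
is an isomorphism for every quasi-projective $X$, the target being Borel-Moore homology. The case of connective $K$-theory is due to Dai and Levine \cite{DL}. Our purpose is to give a simpler proof of Levine's theorem, in its original generality (corollary~\ref{cor:main}).

The proof in \cite{LExact} first identifies $\sE$ with the spectrum constructed in \cite{NSO}, using duality, passage to $\mathbb Q$ and Brown representability. This makes available Spitzweck's computation of the slices of Landweber exact spectra \cite{Sp12}. The slice spectral sequence is then shown to converge and is evaluated at function fields, and an induction on dimension, involving a divisor map for $\Omega_*$, concludes. Levine and Tripathi \cite{LT} treat quotients of $\MGL$ by the same passage from slices to function fields to schemes.

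We replace these steps with two observations. First, a free presentation of the $\L$-module $R^*$ is realized by a sequence $P_1\to P_0\to\sE\to0$ with $P_0$, $P_1$ free $\MGL$-modules. By the definition of Landweber exactness, this sequence is exact on every finite spectrum, and for formal reasons it remains so after applying $f_0$. Second, the $f_0P_i$ are built from $T$-suspensions of $\MGL$ by sums and cones, with no desuspensions. On modules built in this way the geometric part is right exact, and so it is a tensor product. The substantial results that we quote, all of which \cite{LExact} also relies on, are the Hopkins-Morel-Hoyois theorem, Morel's connectivity theorem and Levine's comparison theorem for $\MGL$ itself.

Several of the ideas have earlier sources. Lemma~\ref{lem:pure}(1) is the argument by which Levine lifts the product of $\sE$ to $f_0\sE$ \cite[proposition 3.1]{LExact}. Pure exactness and its relation to phantom maps are taken from Krause \cite{Krause}. Lemma~\ref{lem:cover} is a weak form of Spitzweck's description of $f_q\MGL$ as a homotopy colimit \cite[\S4]{Sp10}; we use his induction, but need not identify the diagram. Other reductions from Landweber exact spectra to $\MGL$, through flat modules and $\MGL\wedge\sE$, appear in \cite{Sp12} and \cite[\S8]{Hoyois}; see also \cite[\S4]{Heard}. Proposition~\ref{prop:Kunneth} imitates the familiar formula for $\pi_0$ of a tensor product of connective modules, with connectivity measured from the line $(2*,*)$, as in \cite[\S6.3]{Bondarko} and \cite{BKWX}.

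In \S\ref{sec:orient} we give the definitions and state the results to be quoted. Phantom maps and effective covers are treated in \S\ref{sec:phantom}, and $\MGL$-modules in \S\ref{sec:modules}. The theorem is proved in \S\ref{sec:comp}.

\medskip\noindent\emph{Notation and conventions}.
$\Sch/k$ is the category of quasi-projective $k$-schemes and $\Sm/k$ that of the smooth ones. In $\SH(k)$ we write $\mS$ for the unit, $[-,-]$ for morphisms and $\Sigma_T=\Sigma^{2,1}$. A spectrum is \emph{finite} if it lies in the thick subcategory generated by the $\Sigma_T^n\Sigma^\infty_TY_+$, $Y\in\Sm/k$, $n\in\Z$; these are the compact objects. We put
\[
\sF^{a,b}(A)=[A,\Sigma^{a,b}\sF],\qquad \sF^n(A)=\sF^{2n,n}(A),\qquad \sF^*(k)=\sF^*(\mS).
\]
A \emph{smooth pair} $(M,X)$ consists of $M\in\Sm/k$ and a closed subset $X$. For the finite spectrum $A=\Sigma^\infty_T(M/(M\setminus X))$ the above groups are written $\sF^{a,b}_X(M)$ and $\sF^n_X(M)$. The pair $(\Spec k,\Spec k)$ gives $A=\mS$.

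The Lazard ring is graded cohomologically: $\L=\Z[x_1,x_2,\ldots]$ with $\deg x_n=-n$. An \emph{$\MGL$-module} is a module over a strictly commutative model of $\MGL$ \cite[\S2.1]{PPR}. The forgetful functor to spectra preserves homotopy colimits and detects equivalences.

\section{Oriented spectra and algebraic cobordism}\label{sec:orient}
A map $g$ in $\SH(k)$ is \emph{phantom} if $[A,g]=0$ for all finite $A$. We write $g\equiv h$ if $g-h$ is phantom; this relation is compatible with composition, suspensions and sums. A \emph{weak commutative ring $T$-spectrum} $(\sE,\mu,1)$ satisfies the axioms of a commutative monoid up to $\equiv$, and weak monoid maps are defined likewise. An \emph{orientation} is a reduced class $c\in\sE^{2,1}(\P^\infty)$ restricting to the $T$-suspension of $1$ on $\P^1$. As in \cite[\S1]{LExact}, an oriented $\sE$ comes with its classifying map, a weak monoid map $\phi:\MGL\to\sE$ with $\phi(c_{\MGL})=c$.

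We identify $\MGL^*(k)$ with $\L$ by \cite[proposition 8.2]{Hoyois}. If $\sF$ is an $\MGL$-module, or an oriented weak commutative ring $T$-spectrum, multiplication gives for each finite $A$ a map
\[
\kappa_\sF:\sF^*(k)\otimes_\L\MGL^*(A)\longrightarrow\sF^*(A).
\]

\begin{definition}[{\cite[definition 3.2]{LExact}}]
An oriented weak commutative ring $T$-spectrum $\sE$ is \emph{Landweber exact} if it is a Tate spectrum, the $\L$-algebra $\sE^*(k)$ satisfies Landweber's regularity conditions, and $\sE^*(k)\otimes_\L\MGL^{*,*}(A)\to\sE^{*,*}(A)$ is bijective for all finite $A$.
\end{definition}

Of this we use only that $\kappa_\sE$ is bijective for all finite $A$.

A spectrum is \emph{$q$-effective} if it lies in the localizing subcategory generated by the $\Sigma^n_T\Sigma_T^\infty Y_+$ with $n\ge q$, $Y\in\Sm/k$; effective means $0$-effective. It is \emph{$q$-connective} if it is built by homotopy colimits and extensions from the $\Sigma^{a,b}\Sigma^\infty_TY_+$ with $a-b\ge q$. The spectrum $\MGL$ is effective \cite[corollary 3.2]{Sp10} and $0$-connective \cite[corollary 3.9]{Hoyois}. Morel's connectivity theorem gives, for $Y\in\Sm/k$,
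\begin{equation}\label{eqn:conn}
\sF^{a,b}(Y)=0\quad\text{if $\sF$ is $q$-connective and }q>b-a+\dim Y;
\end{equation}
see \cite[corollary 2.4]{Hoyois}. Motivic cohomology $H^{a,b}(Y)$, represented by $M\Z$, vanishes in weights $b<0$. It also vanishes for $a>2b$, and $H^{2b,b}(Y)=\mathrm{CH}^b(Y)$ \cite[lecture 19]{MVW}.

\begin{thm}[Hopkins-Morel-Hoyois {\cite[theorem 7.12]{Hoyois}}]\label{thm:HMH}
Let $Q_0=\MGL$, and let the module $Q_n$ be the cone of $x_n:\Sigma^n_TQ_{n-1}\to Q_{n-1}$. For a suitable choice of the generators $x_n$, there is an isomorphism $\hocolim_nQ_n\cong M\Z$ in $\SH(k)$.
\end{thm}

Let $\sE$ be an oriented weak commutative ring $T$-spectrum. The Borel-Moore homology of $X\in\Sch/k$ is $\sE'_{a,b}(X)=\sE_X^{2m-a,m-b}(M)$, for a closed immersion of $X$ in some $M\in\Sm/k$ of pure dimension $m$. The canonical natural transformation $\vartheta_\sE:\Omega_*\to\sE'_{2*,*}$ sends a cobordism cycle $f:Y\to X$ to the push-forward by $f$ of the fundamental class of $Y$. These constructions are those of \cite{LOrient}, read for weak ring spectra as in \cite[\S\S4--5]{LExact}. The map to be studied is the linear extension
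\[
\bar\vartheta_\sE:\sE^*(k)\otimes_\L\Omega_*(X)\longrightarrow\sE'_{2*,*}(X).
\]
Since $\phi$ preserves products and orientations, it preserves fundamental classes and push-forward maps. Hence $\vartheta_\sE=\phi\circ\vartheta_{\MGL}$, that is,
\begin{equation}\label{eqn:factor}
\bar\vartheta_\sE=\kappa_\sE\circ(\id\otimes\vartheta_{\MGL}).
\end{equation}

\begin{thm}[Levine {\cite[theorem 3.1]{LComp}}]\label{thm:MGL}
The map $\vartheta_{\MGL}:\Omega_*(X)\to\MGL'_{2*,*}(X)$ is bijective for all $X\in\Sch/k$.
\end{thm}

\section{Phantom maps and effective covers}\label{sec:phantom}
Let $\rho:f_q\sG\to\sG$ be the universal map from a $q$-effective spectrum, so that $[\sF,f_q\sG]=[\sF,\sG]$ for $q$-effective $\sF$. Let $s_q$ be the cone of $f_{q+1}\to f_q$. The functors $f_q$ and $s_q$ are exact and preserve sums, and we have $f_{q+1}f_q\cong f_{q+1}$ and $f_{q+1}\Sigma_T\cong\Sigma_Tf_q$.

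Call a sequence in $\SH(k)$ \emph{pure exact} if $[A,-]$ takes it to an exact sequence for every finite $A$.

\begin{lem}\label{lem:pure}
1. Let $g:\sF\to f_0\sG$ be a map with $\sF$ effective. If $\rho g$ is phantom, so is $g$.\\
2. The functor $f_0$ preserves phantom maps and pure exact sequences.
\end{lem}

\begin{proof}
The effective spectra are generated by compact objects, so any map from a finite spectrum to $\sF$ factors through some $h:B\to\sF$ with $B$ finite and effective \cite[theorem 4.3.3]{Neeman}. We have $\rho gh=0$ because $B$ is finite, and then $gh=0$ because $B$ is effective. This proves (1).

If $g$ is phantom, so is $\rho\circ f_0g=g\circ\rho$, and hence so is $f_0g$, by (1). Given $\sF'\xrightarrow{u}\sF\xrightarrow{v}\sF''$, let $i:K\to\sF$ be the fiber of $v$ and $p:\sF\to C$ the cone of $u$. In $[A,\sF]$ we have $\ker v_*=\operatorname{im}i_*$ and $\operatorname{im}u_*=\ker p_*$. The sequence is therefore pure exact if and only if $vu$ and $pi$ are both phantom. This condition is preserved by any exact functor which preserves phantom maps.
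\end{proof}

Part (1) also provides the structure on $f_0\sE$ to which the theorem refers. Let $(\sE,c)$ be an oriented weak commutative ring $T$-spectrum. Smash products of effective spectra are effective, so $\mu\circ(\rho\wedge\rho)$, $1$ and $\phi$ lift uniquely to maps
\[
\mu_0:f_0\sE\wedge f_0\sE\to f_0\sE,\qquad 1_0:\mS\to f_0\sE,\qquad\phi_0:\MGL\to f_0\sE.
\]
Then $f_0\sE$ is a weak commutative ring $T$-spectrum and $\phi_0$ is a weak monoid map: each axiom compares two maps from an effective spectrum to $f_0\sE$, and holds up to $\equiv$ after composing with $\rho$. The orientation is $c_0=\phi_0(c_{\MGL})$. It is the only lifting of $c$, since the pointed space $\P^\infty$ is stably $1$-effective.

\section{$\MGL$-modules and their geometric parts}\label{sec:modules}
The functors $f_q$ lift to $\MGL$-modules, with the same formal properties. Indeed, let $N'\to N$ be the universal map from the localizing subcategory generated by the compact modules $\Sigma^n_T\Sigma^\infty_TY_+\wedge\MGL$, $n\ge q$. The spectrum $N'$ is $q$-effective because $\MGL$ is effective. By adjunction, the cone of $N'\to N$ receives no non-zero map from a $q$-effective spectrum. Thus $N'=f_qN$.

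\begin{definition}
An $\MGL$-module is \emph{free} if it is a sum of modules $\Sigma^n_T\MGL$, $n\in\Z$. For $q\in\Z$, let $\sC_q$ be the smallest class of $\MGL$-modules which contains $\Sigma^n_T\MGL$ for all $n\ge q$ and is closed under equivalences, sums and cones of module maps.
\end{definition}

We do not close $\sC_q$ under desuspension. It is closed under homotopy pushouts and sequential homotopy colimits, these being cones of maps between sums. Its members are $q$-effective and $q$-connective, and $\Sigma_T\sC_q=\sC_{q+1}\subset\sC_q$.

\begin{lem}\label{lem:cover}
We have $s_0\MGL\cong M\Z$, and $f_qP\in\sC_q$ for every free module $P$ and every $q$.
\end{lem}

\begin{proof}
Let $I_n$ be the fiber of $\MGL\to Q_n$, so $I_0=0$. The square
\[
\begin{CD}
\Sigma^n_TI_{n-1}@>>>\Sigma^n_T\MGL\\
@V{x_n}VV @VV{x_n}V\\
I_{n-1}@>>>\MGL
\end{CD}
\]
has total cofiber $Q_n$, so $I_n$ is the homotopy pushout of its top and left arrows. By induction each $I_n$ is in $\sC_1$, and hence so is $I=\hocolim_nI_n$. The cone of $I\to\MGL$ is $M\Z$ by theorem~\ref{thm:HMH}, and $f_1M\Z=0$ by the vanishing in negative weights. Therefore $f_1\MGL=I$ and $s_0\MGL\cong M\Z$.

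It follows that $f_{q+1}$ takes $\Sigma_T^q\MGL$ to $\Sigma^q_TI\in\sC_{q+1}$. It fixes $\Sigma^n_T\MGL$ for $n>q$ and preserves sums and cones, so $f_{q+1}\sC_q\subset\sC_{q+1}$. For the last assertion we may assume $P=\Sigma^n_T\MGL$. Then $f_qP=P\in\sC_q$ for $q\le n$, and larger $q$ follow by induction from $f_{q+1}P=f_{q+1}f_qP$.
\end{proof}

The next lemma is well known; we include a proof since it is now quick.

\begin{lem}\label{lem:vanish}
For a smooth pair $(M,X)$, we have $\MGL^{a,b}_X(M)=0$ for all $a>2b$.
\end{lem}

\begin{proof}
The same vanishing holds for $M\Z$. Indeed, $H^{a,b}(M)=0$, and the map $H^{a-1,b}(M)\to H^{a-1,b}(M\setminus X)$ is onto, as it is either a restriction of Chow groups or has zero target. The vanishing for all $a>2b$ is preserved by $\Sigma_T$, sums and cones. Since $s_q$ takes each generator of $\sC_q$ to $\Sigma^q_TM\Z$ or $0$, it holds for $s_q\MGL=s_qf_q\MGL$, by lemma~\ref{lem:cover}. Hence $(f_q\MGL)^{a,b}_X(M)\to\MGL^{a,b}_X(M)$ is onto for all $q\ge0$. As $f_q\MGL$ is $q$-connective, the source is zero for large $q$, by \eqref{eqn:conn} for $M$ and $M\setminus X$.
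\end{proof}

\begin{prop}\label{prop:Kunneth}
Let $N$ be in $\sC_q$. For every smooth pair $(M,X)$,\\
1. $N^{a,b}_X(M)=0$ for $a>2b$;\\
2. $N^n(k)=0$ for $n>-q$;\\
3. $\kappa_N:N^*(k)\otimes_\L\MGL^*_X(M)\to N^*_X(M)$ is an isomorphism.
\end{prop}

\begin{proof}
Consider the modules satisfying (1)--(3) for all smooth pairs. They include the generators of $\sC_q$, by lemma~\ref{lem:vanish} and because $\L$ is zero in positive degrees. They are closed under sums, by compactness. Let $N'\to N$ be a map of two such modules, with cone $N''$. The long exact sequence gives (1) for $N''$. By (1) for $N'$, it also gives exact sequences
\begin{gather*}
N'^*(k)\to N^*(k)\to N''^*(k)\to0,\\
N'^*_X(M)\to N^*_X(M)\to N''^*_X(M)\to0.
\end{gather*}
The first proves (2) for $N''$. Tensoring it with $\MGL^*_X(M)$ and comparing with the second proves (3).
\end{proof}

\section{The comparison theorem}\label{sec:comp}
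\begin{thm}\label{thm:main}
Let $(\sE,c)$ be an oriented weak commutative ring $T$-spectrum such that $\kappa_\sE$ is bijective for all finite spectra, and put $R^*=\sE^*(k)$. Then\\
1. $\rho$ identifies $(f_0\sE)^*(k)$ with $R^{\le0}=\bigoplus_{n\le0}R^n$;\\
2. $\kappa_{f_0\sE}:R^{\le0}\otimes_\L\MGL^*_X(M)\to(f_0\sE)^*_X(M)$ is an isomorphism for every smooth pair $(M,X)$.
\end{thm}

\begin{proof}
Choose homogeneous generators $r_\alpha:\Sigma_T^{n_\alpha}\mS\to\sE$ of the $\L$-module $R^*$. Put $P_0=\bigoplus_\alpha\Sigma_T^{n_\alpha}\MGL$, and let $v:P_0\to\sE$ have components $\mu\circ(r_\alpha\wedge\phi)$. Write $m$ for the action of $\MGL$ on a module. As $\phi$ is a weak monoid map and $\mu$ is weakly associative,
\begin{equation}\label{eqn:linear}
v\circ m\equiv\mu\circ(v\wedge\phi):P_0\wedge\MGL\to\sE.
\end{equation}
In particular, the surjection $v_*:P_0^*(k)\to R^*$ is $\L$-linear. Homogeneous generators of its kernel define a map of free modules $u:P_1\to P_0$ such that
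\[
P_1^*(k)\to P_0^*(k)\to R^*\to0
\]
is exact. Tensor this sequence with $\MGL^*(A)$, for $A$ any finite spectrum. The maps $\kappa_{P_i}$ are bijective by compactness and $\kappa_\sE$ is bijective by hypothesis. They commute with $u$ and, by \eqref{eqn:linear}, with $v$. Thus $P_1\to P_0\to\sE\to0$ is pure exact. By lemma~\ref{lem:pure}(2), the sequence
\begin{equation}\label{eqn:present}
(f_0P_1)^*(A)\xrightarrow{f_0u}(f_0P_0)^*(A)\xrightarrow{f_0v}(f_0\sE)^*(A)\to0
\end{equation}
is then exact for every finite $A$. By lemma~\ref{lem:cover}, the modules $f_0P_i$ are in $\sC_0$.

For $n>0$, the group $(f_0\sE)^n(k)$ is a quotient of $(f_0P_0)^n(k)$, which is zero by proposition~\ref{prop:Kunneth}(2). For $n\le0$ it equals $R^n$, since $\Sigma_T^{-n}\mS$ is effective. This proves (1).

The maps $\kappa$ commute with the module map $f_0u$. They also commute with $f_0v$, because
\[
f_0v\circ m\equiv\mu_0\circ(f_0v\wedge\phi_0):f_0P_0\wedge\MGL\to f_0\sE.
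\]
Indeed, the source is effective, and after composing with $\rho$ this relation becomes \eqref{eqn:linear} precomposed with $\rho\wedge\id$, so lemma~\ref{lem:pure}(1) applies. Writing $G=\MGL^*_X(M)$, we obtain a commutative diagram
\[
\minCDarrowwidth14pt
\begin{CD}
(f_0P_1)^*(k)\otimes_\L G@>>>(f_0P_0)^*(k)\otimes_\L G@>>>(f_0\sE)^*(k)\otimes_\L G@>>>0\\
@V{\kappa}VV @V{\kappa}VV @V{\kappa}VV\\
(f_0P_1)^*_X(M)@>>>(f_0P_0)^*_X(M)@>>>(f_0\sE)^*_X(M)@>>>0
\end{CD}
\]
whose rows are exact by \eqref{eqn:present}. The first two vertical maps are isomorphisms by proposition~\ref{prop:Kunneth}(3). Hence so is the third.
\end{proof}

\begin{cor}\label{cor:main}
Let $k$ be a field of characteristic zero, and let $(\sE,c)$ be a Landweber exact oriented weak commutative ring $T$-spectrum in $\SH(k)$ with coefficient ring $R^*$. Then $(f_0\sE,c_0)$ has coefficient ring $R^{\le0}$, and
\[
\bar\vartheta_\sE:R^*\otimes_\L\Omega_*\to\sE'_{2*,*},\qquad
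\bar\vartheta_{f_0\sE}:R^{\le0}\otimes_\L\Omega_*\to(f_0\sE)'_{2*,*}
\]
are isomorphisms of oriented Borel-Moore homology theories on $\Sch/k$. On $\Sm/k$ they give isomorphisms of oriented cohomology theories
\[
R^*\otimes_\L\Omega^*\cong\sE^{2*,*},\qquad R^{\le0}\otimes_\L\Omega^*\cong(f_0\sE)^{2*,*}.
\]
\end{cor}

\begin{proof}
The coefficient ring is given by theorem~\ref{thm:main}(1). By \eqref{eqn:factor} and theorem~\ref{thm:MGL}, it remains to see that $\kappa_\sE$ and $\kappa_{f_0\sE}$ are bijective on smooth pairs. The first is so by definition and the second by theorem~\ref{thm:main}(2). The statement on $\Sm/k$ is the case $M=X$.
\end{proof}

\begin{rem}
The quotient of $\MGL$ by any set of the $x_n$, and possibly an integer, lies in $\sC_0$. The conclusion of proposition~\ref{prop:Kunneth}(3) passes to filtered homotopy colimits, and hence to localizations of these quotients. Together with theorem~\ref{thm:MGL}, this also gives the comparison isomorphisms of \cite{LT}.
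\end{rem}

\begin{rem}
An intermediate result in \cite{LExact}, theorem 6.2, says that $\bar\vartheta_\sE$ is an isomorphism for any oriented $\sE$ such that $\sE^*(k)\otimes_\L\MGL^{2*-\epsilon,*}(\eta)\to\sE^{2*-\epsilon,*}(\eta)$ is bijective for $\epsilon=0$ and onto for $\epsilon=1$, at all generic points $\eta$ of smooth schemes. We have not used this criterion, but we note that Levine's induction needs no divisor map if it is run with $\MGL'$ in place of $\Omega_*$. For a generic point $\eta$ of a reduced $X$, localization gives the exact sequence
\[
\sE'_{2*+1,*}(\eta)\to\varinjlim_W\sE'_{2*,*}(W)\to\sE'_{2*,*}(X)\to\sE'_{2*,*}(\eta),
\]
where $W$ runs over the closed subsets not containing $\eta$. In the same sequence for $\MGL$ the last map is onto, by lemma~\ref{lem:vanish}. Its tensor product with $\sE^*(k)$ is therefore a complex which is exact at the third term and ends in a surjection. The map from this complex to the sequence above is onto on the first term, and bijective on the fourth and, by noetherian induction, on the second. A diagram chase shows that it is bijective on the third, and theorem~\ref{thm:MGL} gives the criterion.
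\end{rem}

\end{document}
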